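\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}

\title[Invariant subalgebras for lattices and linear groups]{On invariant von Neumann subalgebras for lattices and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kalantar and Panagopoulos that, for an irreducible lattice $\G$ in a product of higher rank simple Lie groups, all $\G$-invariant von Neumann subalgebras of $\cL(\G)$ come from normal subgroups. The proof compares one Fourier coefficient on the two sides of a commutation relation. The only result on lattices that it needs is Borel's density theorem.

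The argument applies to every countable icc linear group without non-trivial abelian normal subgroups. In particular, the assumptions of higher rank and irreducibility can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group $\G$ acts on its von Neumann algebra $\cL(\G)$ by conjugation with the unitaries $\lambda_g$ of the left regular representation. Each normal subgroup $\La$ of $\G$ gives a $\G$-invariant von Neumann subalgebra $\cL(\La)$, and one may ask whether there are any others. If there are none, then $\G$ is said to have the \emph{invariant subalgebra rigidity} (ISR) property \cite{AJ}.

The purpose of this note is to give an elementary proof that lattices in semisimple Lie groups have this property.

\begin{thm}\label{thm:lattice}
Let $\G$ be a lattice in a connected semisimple Lie group $G$ whose center is trivial and which has no non-trivial compact factor. If $\sN\subseteq\cL(\G)$ is a $\G$-invariant von Neumann subalgebra, then $\sN=\cL(\La)$ for a normal subgroup $\La$ of $\G$.
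\end{thm}

When $\G$ is irreducible and every simple factor of $G$ has real rank at least two, this is the main theorem of Kalantar--Panagopoulos \cite[Theorem~1.1]{KP}, which followed work on invariant subfactors by Alekseev--Brugger \cite{AB}, Brugger \cite{Bru} and Chifan--Das \cite{CD}. The proof in \cite{KP} uses noncommutative Poisson boundaries, the noncommutative Nevo--Zimmer theorem of Boutonnet--Houdayer \cite{BH}, property~(T), Margulis' Normal Subgroup Theorem, and a projective version of character rigidity.

Two other approaches have been found since. Dudko--Jiang \cite{DJ} combine character rigidity with the theorem of Amrutam--Hartman--Oppelmayer \cite{AHO} on invariant amenable subalgebras. Amrutam--Klisse--Pagliero \cite{AKP} prove the ISR property for mixed identity-free groups, using tracial ultrapowers and a theorem on free products. Amrutam--Glasner--Hartman--Jiang \cite{AGHJ} extend this to invariant random subalgebras. The mixed identity-free case includes $\operatorname{PSL}_n(\bZ)$, but not all higher rank lattices, and the treatment of split arithmetic groups in \cite{AGHJ} relies on character rigidity and the Nevo--Stuck--Zimmer theorem.

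None of these results is used here. We deduce Theorem~\ref{thm:lattice} from Borel's density theorem and the following statement. A group is \emph{linear} if it embeds in $\GL_m$ over some field, and \emph{icc} if all its conjugacy classes other than $\{e\}$ are infinite.

\begin{thm}\label{thm:linear}
Let $\G$ be a countable icc linear group with no non-trivial abelian normal subgroup. Then $\G$ has the ISR property.
\end{thm}

In particular, the theorem covers all countable linear groups with trivial amenable radical. This confirms, for linear groups, an expectation stated by Chifan--Das--Sun in the introduction of \cite{CDS}. To our knowledge, Theorem~\ref{thm:linear} is new.

The idea is as follows. Let $\cE$ be the trace-preserving conditional expectation onto an invariant subalgebra $\sN$. The elements $\lambda_g^*\cE(\lambda_g)$ commute with $\sN$, and we want them to be scalars. If $y$ commutes with $\sN$, then every $x\in\sN$ commutes with all the conjugates $\lambda_k^*y\lambda_k$. We read off one Fourier coefficient of this relation and let $k$ become Zariski generic. In the limit, the commutation of the operators $x$ and $y$ turns into a commutation relation between elements of $\G$, and the hypotheses on $\G$ finish the proof.

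We close the introduction by indicating which ideas are borrowed. The use of $\cE(\lambda_g)$ as an intertwiner is standard, and the reduction to a relative commutant follows the proof of \cite[Theorem~3.15]{CD}. The closest precedent for the rest is \cite[Theorem~4.1]{CDS}, where commuting invariant subalgebras are studied through Fourier expansions, under a combinatorial hypothesis coming from negative curvature. Conjugation by generic elements also underlies \cite{AKP}, where these elements become free from $\G$ in the limit. The new step is Proposition~\ref{prop:key}. It needs no freeness, because only words of one short form occur in its proof, and the identities of that form can be analyzed in any group (Lemma~\ref{lem:word}).

\section{$\G$-invariant subalgebras}

Throughout, $\G$ is a countable group and $[g,h]=ghg^{-1}h^{-1}$. Von Neumann subalgebras contain the unit, and $\tau$ is the canonical trace on $\cL(\G)$.

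We recall some textbook facts (see \cite{AP}). An element $x\in\cL(\G)$ is determined by its Fourier coefficients $\hat x(g)=\tau(x\lambda_g^*)$, which form a function $\hat x\in\ell^2(\G)$. Products and adjoints are given by
\[
\widehat{xy}(g)=\sum_{d\in\G}\hat x(d)\,\hat y(d^{-1}g),
\qquad
\widehat{x^*}(g)=\overline{\hat x(g^{-1})}.
\]
For a subgroup $\La\le\G$, the algebra $\cL(\La)$ consists of those $x$ for which $\supp\hat x\subseteq\La$. Every von Neumann subalgebra $\sN\subseteq\cL(\G)$ is the range of a $\tau$-preserving conditional expectation, and this map is $\sN$-bimodular.

\subsection{Generic conjugation}
For $a,b,c\in\G$, define $w_{a,b,c}\colon\G\to\G$ by
\[
w_{a,b,c}(k)=(kak^{-1})\,b\,(kck^{-1}).
\]

\begin{lem}\label{lem:word}
If $w_{a,b,c}$ is constant on a subgroup $H\le\G$, then $[a^{-1},k]$ commutes with $[l,b]$ for all $k,l\in H$.
\begin{proof}
Let $z$ be the constant value, and let $k,l\in H$. Conjugating the equation $w_{a,b,c}(l^{-1}k)=z$ by $l$ gives
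\[
(kak^{-1})(lbl^{-1})(kck^{-1})=lzl^{-1}.
\]
Multiplying this on the right by the inverse of the equation $w_{a,b,c}(k)=z$, we get
\[
(kak^{-1})\,[l,b]\,(kak^{-1})^{-1}=[l,z].
\]
The right-hand side does not depend on $k$. Comparing with $k=e$, we see that $a^{-1}kak^{-1}$ commutes with $[l,b]$.
\end{proof}
\end{lem}

Now suppose that $\G\le\GL_m(\mathbb F)$, where we may take the field $\mathbb F$ to be algebraically closed, and let $\mathbf G$ be the Zariski closure of $\G$. The identity component $\mathbf G^\circ$ is an open normal subgroup of finite index in $\mathbf G$, and it is irreducible \cite[I.1.2]{Bor91}. Hence
\[
\G^\circ=\G\cap\mathbf G^\circ
\]
is a normal subgroup of finite index in $\G$, and it is dense in $\mathbf G^\circ$. It is therefore irreducible too: it is not a finite union of proper Zariski closed subsets. Note that if $\G$ is icc, then $e$ is the only element of $\G$ that commutes with $\G^\circ$.

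\begin{lem}\label{lem:generic}
Let $\G$ be linear. There is a sequence $(k_n)$ in $\G^\circ$ such that
\[
f\big(w_{a,b,c}(k_n)\big)\longrightarrow0
\]
whenever $f\in\ell^2(\G)$ and $w_{a,b,c}$ is not constant on $\G^\circ$.
\begin{proof}
If $w_{a,b,c}$ is not constant on $\G^\circ$, then each fiber $\{k\in\G^\circ: w_{a,b,c}(k)=g\}$ is a proper Zariski closed subset of $\G^\circ$. List all these fibers, for all such $a,b,c$ and all $g\in\G$, as $Z_1,Z_2,\dots$. By irreducibility we can choose $k_n\in\G^\circ\setminus(Z_1\cup\dots\cup Z_n)$. For each such $a,b,c$, the sequence $w_{a,b,c}(k_n)$ then takes every value only finitely often.
\end{proof}
\end{lem}

\subsection{Relative commutants}

\begin{prop}\label{prop:key}
Let $\G$ be an icc linear group, and let $\sN\subseteq\cL(\G)$ be a $\G$-invariant von Neumann subalgebra. Let $x\in\sN$ and $y\in\sN'\cap\cL(\G)$. If $a\in\supp\hat x$ and $b\in\supp\hat y$, then $[a^{-1},k]$ commutes with $[l,b]$ for all $k,l\in\G^\circ$.
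\begin{proof}
Let $k\in\G$. Since $\sN$ is invariant, $x$ commutes with $y_k=\lambda_k^*y\lambda_k$, whose Fourier coefficients are $\hat y_k(g)=\hat y(kgk^{-1})$. Comparing the coefficients of $xy_k$ and $y_kx$ at the element $ak^{-1}bk$, we obtain
\begin{equation}\label{eq:key}
\sum_{d\in\G}\hat x(d)\,\xi_k(d)=\sum_{d\in\G}\hat x(d)\,\eta_k(d),
\end{equation}
where
\begin{align*}
\xi_k(d)&=\hat y_k(d^{-1}ak^{-1}bk)=\hat y\big(w_{d^{-1}a,\,b,\,e}(k)\big),\\
\eta_k(d)&=\hat y_k(ak^{-1}bkd^{-1})=\hat y\big(w_{a,\,b,\,d^{-1}}(k)\big).
\end{align*}
The functions $\xi_k$ and $\eta_k$ are rearrangements of $\hat y$, so they have the same $\ell^2$-norm as $\hat y$. Recall that a bounded sequence in $\ell^2(\G)$ which converges pointwise also converges weakly.

Take $k=k_n$ as in Lemma~\ref{lem:generic}. We have $\xi_{k_n}(a)=\hat y(b)$ for all $n$. If $d\ne a$, then $d^{-1}a$ does not commute with $\G^\circ$, so $w_{d^{-1}a,b,e}$ is not constant on $\G^\circ$, and $\xi_{k_n}(d)\to0$. Thus the left-hand side of \eqref{eq:key} tends to $\hat x(a)\hat y(b)\neq0$.

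Consequently, $\eta_{k_n}$ does not tend to $0$ pointwise. By Lemma~\ref{lem:generic}, there is $d\in\G$ such that $w_{a,b,d^{-1}}$ is constant on $\G^\circ$. Now apply Lemma~\ref{lem:word}.
\end{proof}
\end{prop}

\section{Proofs of Theorems \ref{thm:lattice} and \ref{thm:linear}}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\sN\subseteq\cL(\G)$ be a $\G$-invariant von Neumann subalgebra, and put
\[
S=\bigcup_{x\in\sN}\supp\hat x .
\]
This set is closed under inversion and conjugation. So it generates a normal subgroup $\La$ of $\G$, and $\sN\subseteq\cL(\La)$.

We first show that $\sN'\cap\cL(\La)=\bC1$. Let $\Delta$ be the subgroup generated by the commutators $[a^{-1},k]$ with $a\in S$ and $k\in\G^\circ$. It is normal in $\G$, and the images of $\La$ and $\G^\circ$ commute in $\G/\Delta$. Take $y\in\sN'\cap\cL(\La)$, $b\in\supp\hat y$ and $l\in\G^\circ$. Since $b\in\La$, we have $[l,b]\in\Delta$, and by Proposition~\ref{prop:key} this element commutes with the generators of $\Delta$. But the center of $\Delta$ is an abelian normal subgroup of $\G$, so $[l,b]=e$. Hence $b$ commutes with $\G^\circ$, which forces $b=e$. So $y$ is a scalar.

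Now let $\cE$ be the $\tau$-preserving conditional expectation onto $\sN$, and let $g\in S$. For $x\in\sN$ we have $\lambda_gx\lambda_g^*\in\sN$, so bimodularity gives
\[
\cE(\lambda_g)\,x=\cE(\lambda_gx)=(\lambda_gx\lambda_g^*)\,\cE(\lambda_g).
\]
Thus $\lambda_g^*\cE(\lambda_g)\in\sN'\cap\cL(\La)$, and so $\cE(\lambda_g)$ is a scalar multiple of $\lambda_g$. It is non-zero, because $\tau(x\,\cE(\lambda_g)^*)=\hat x(g)$ for all $x\in\sN$, and $g\in S$. Therefore $\lambda_g\in\sN$ for every $g\in S$, and $\sN=\cL(\La)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
It suffices to check that $\G$ satisfies the hypotheses of Theorem~\ref{thm:linear}; this is well known, and we include the argument. The group $\G$ is countable. As $G$ has trivial center, the adjoint representation identifies it with a subgroup of $\GL(\mathfrak g)$, so $\G$ is linear. Borel's density theorem (\cite{Bor60}, see also \cite[Theorem~3.2.5]{Zim}) states that a lattice in a connected semisimple Lie group without compact factors is Zariski dense: every Zariski closed subset of $\GL(\mathfrak g)$ that contains $\G$ also contains $G$.

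Suppose that $a\in\G$ has a finite conjugacy class $F$ in $\G$. The Zariski closed condition $gag^{-1}\in F$ holds for all $g\in\G$, hence for all $g\in G$. Since $G$ is connected, $a$ is central in $G$, and so $a=e$.

Suppose that $a$ lies in an abelian normal subgroup of $\G$. The Zariski closed condition $[a,gag^{-1}]=e$ holds for all $g\in\G$, hence for all $g\in G$. So the $G$-conjugates of $a$ generate an abelian normal subgroup of $G$. Its closure is discrete, since $\mathfrak g$ has no non-zero abelian ideal. A discrete normal subgroup of a connected group is central, and so again $a=e$.
\end{proof}

\begin{rem}
In \cite{KP} the ISR property is derived from a co-finiteness theorem, and this order can now be reversed. Let $\G$ be an irreducible lattice as in \cite[Theorem~1.1]{KP}, and let $\sN\ne\bC1$ be invariant. By Theorem~\ref{thm:lattice}, $\sN=\cL(\La)$ for a non-trivial normal subgroup $\La$, which has finite index by Margulis' Normal Subgroup Theorem \cite{Mar}. So $\G$ acts on the commutant $\sN'\subseteq B(\ell^2(\G))$ through the finite group $\G/\La$, and averaging a vector state gives an ultraweakly continuous $\G$-invariant state on $\sN'$. This says that $\sN$ is co-finite in the sense of \cite{KP}. Co-finiteness in turn implies Margulis' theorem, of which we claim no new proof.
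\end{rem}

We end with known examples showing that none of the three structural hypotheses of Theorem~\ref{thm:linear} can be omitted.

\begin{example}
(1) The group $\G=A_5\times F_2$ is linear and has no non-trivial abelian normal subgroup, but it is not icc. The center of $\cL(\G)$ is an invariant subalgebra of dimension five. Being abelian, it does not come from a normal subgroup.

(2) The group $\bZ^2\rtimes\operatorname{SL}_2(\bZ)$ is linear and icc. The elements $x\in\cL(\bZ^2)$ with $\hat x(v)=\hat x(-v)$ for all $v$ form a non-trivial invariant subalgebra that contains no $\lambda_g$ with $g\neq e$ \cite[Example~3.5]{AJ}.

(3) The wreath product $A_5\wr\bZ$ is icc and has no non-trivial abelian normal subgroup, yet the center of $\cL(\bigoplus_{\bZ}A_5)$ is a non-trivial abelian invariant subalgebra \cite{CDS,DJ}. So linearity is needed as well.
\end{example}

\end{document}
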